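\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\ISig}{\mathsf{I}\Sigma}
\newcommand{\BSig}{\mathsf{B}\Sigma}
\newcommand{\CSig}{\mathsf{C}\Sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{The Carlson--Simpson lemma is not computably true}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Carlson--Simpson lemma states that every finite coloring of the binary words has a monochromatic infinite variable word, in which a variable may occur infinitely often. We show that some computable $2$-coloring has no computable solution, and that the lemma is not provable in $\WKL_0$. This answers a question of Miller and Solomon from 2004. We determine how many Turing jumps are needed to compute solutions in every dimension: $n+2$ for colorings of $n$-variable words, and $\omega+2$ for the version on the Schreier barrier. We also show that the lemma for $1$-variable words and two colors is not $\Pi^1_1$-conservative over $\BSig^0_2$, unlike Ramsey's theorem for pairs. The lower bounds come from a function on a finite cube which has very small third differences and is far from every quadratic polynomial.
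\end{abstract}

\section{Introduction and motivation}

A coloring of all finite subsets of $\NN$ need not have an infinite homogeneous set. One way to recover a true theorem is to color fewer sets. Carlucci and Zdanowski~\cite{CZ} and Carlucci, Gjetaj, Le Hou\'erou and Levy Patey~\cite{CGLP} studied colorings of the Schreier barrier, which consists of the \emph{exactly $\omega$-large} sets, those $s$ with $|s|=1+\min s$. On this barrier, computable instances of the Ramsey, Free Set, Thin Set and Rainbow Ramsey theorems have $\emptyset^{(\omega)}$-computable solutions, and the bound is optimal for the first three.

A second way is to color all finite sets, viewed as binary words, and to ask for a monochromatic infinite-dimensional cube. This gives the Carlson--Simpson lemma~\cite{CS}, the combinatorial core of the Dual Ramsey Theorem. Its strength is among the open problems listed by Friedman and Simpson~\cite{FS} and by Montalb\'an~\cite{Mon}. The first question one would ask about it was raised by Miller and Solomon~\cite{MS}: does every computable $2$-coloring of the binary words have a computable solution? To our knowledge it has remained open.

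Lower bounds were known for stronger statements, in which each variable must occur finitely often. Miller and Solomon showed that these are not provable in $\WKL_0$. For the Ordered Variable Word theorem, Liu, Monin and Patey~\cite{LMP} built a computable instance whose solutions compute a diagonally non-computable function relative to $\emptyset'$. The obstacle in the unrestricted case is that a solution can repeat an old variable arbitrarily late, and so undo an earlier diagonalization. Liu~\cite{Liu} proved that the relativized question is equivalent to a problem about colorings of finite cubes, one of whose possible answers would strengthen the Hales--Jewett theorem.

We answer the question in the negative. The same construction gives optimal lower bounds in every finite dimension and on the Schreier barrier.

\subsection{Framework}

Let $A$ be a non-empty finite alphabet. A \emph{variable word} over $A$ is a sequence over $A\sqcup\{x_0,x_1,\dots\}$ in which every occurrence of $x_{i+1}$ is preceded by an occurrence of $x_i$. It is an \emph{$n$-variable word} if it is finite and contains exactly $n$ distinct variables, and an \emph{$\omega$-variable word} if it contains all of them. The \emph{support} of a finite variable word $w$ consists of the positions at which its variables first occur, together with $|w|$.

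Suppose that $u$ is a finite variable word and that $x_{|u|}$ occurs in $W$. We obtain $W[u]$ by cutting $W$ just before the first occurrence of $x_{|u|}$ and replacing each $x_i$ by $u(i)$. For $\omega$-variable words $W$ and $V$, we define $W[V]$ by the same substitution without a cut. Then $(W[V])[u]=W[V[u]]$.

\begin{definition}[Carlson--Simpson Lemma]
$\CSL^n_\ell(k)$ states that for every $\ell$-coloring $f$ of the $n$-variable words over an alphabet of size $k$, there is an $\omega$-variable word $W$ such that $f(W[u])$ is the same for all $n$-variable words $u$.
\end{definition}

\begin{definition}[Large Carlson--Simpson Lemma]
$\CSL^{!\omega}_\ell(k)$ states that for every $\ell$-coloring $f$ of the variable words with exactly $\omega$-large support over an alphabet of size $k$, there is an $\omega$-variable word $W$ such that $f$ is constant on the words $W[u]$ with exactly $\omega$-large support.
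\end{definition}

We call $f$ an \emph{instance} and $W$ a \emph{solution}. When $\alpha=\omega$, the notation $\CSL^\alpha$ stands for $\CSL^{!\omega}$. A function $g$ is \emph{DNC relative to $X$} if $g(e)\ne\Phi^X_e(e)$ whenever the right side converges. Such a function is not $X$-computable. A set is \emph{PA over $X$} if it computes a path through every infinite $X$-computable binary tree; $X'$ is an example. For the systems $\RCA_0$, $\WKL_0$, $\ACA_0$ and the induction and bounding schemes, see~\cite{Sim,HP}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is a computable instance of $\CSL^0_2(2)$ with no computable solution. Moreover, $\WKL_0$ does not prove $\CSL^0_2(2)$.
\end{theorem}

\begin{theorem}\label{thm:bounds}
Let $\alpha\le\omega$.
\begin{enumerate}
\item There is a computable instance of $\CSL^\alpha_5(2)$ all of whose solutions compute a function which is DNC relative to $\emptyset^{(\alpha+1)}$.
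\item Every set which is PA over $\emptyset^{(\alpha+1)}$ computes a solution to every computable instance of $\CSL^\alpha_\ell(k)$, for all $k$ and $\ell$.
\end{enumerate}
\end{theorem}

Thus $\emptyset^{(\alpha+2)}$ always computes a solution, and $\emptyset^{(\alpha+1)}$ does not. In particular, the Large Carlson--Simpson Lemma exceeds the bound $\emptyset^{(\omega)}$ shared by the four principles of~\cite{CGLP}. The main contribution is the lower bound. Upper bounds in finite dimension were obtained in~\cite{LMP,ALMP}, and Liu and Patey~\cite{LP} recently proved each $\CSL^n$ in $\ACA_0$. We include a short proof of the matching upper bound, and claim no priority for bounds that can be extracted from those papers.

Our last result concerns first-order consequences. Hwang recently proved that Ramsey's theorem for pairs and two colors is $\Pi^1_1$-conservative over $\RCA_0+\BSig^0_2$, and Patey proved the same for the tree pigeonhole principle (see~\cite{P26} for both). Le Hou\'erou and Patey~\cite{LHP} showed that $\CSL^1_2$, which implies Ramsey's theorem for pairs, is $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig^0_2$. Their theorem turns out to be optimal.

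\begin{theorem}\label{thm:fo}
$\RCA_0+\CSL^1_2(2)$ proves a first-order $\Pi_5$ sentence which is not provable in $\RCA_0+\ISig^0_2$, and hence not in $\RCA_0+\BSig^0_2$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:quad} constructs the almost quadratic functions. Section~\ref{sec:lower} turns them into colorings, and proves Theorems~\ref{thm:main} and~\ref{thm:bounds}(1). Section~\ref{sec:upper} proves Theorem~\ref{thm:bounds}(2), and Section~\ref{sec:fo} proves Theorem~\ref{thm:fo}. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Almost quadratic functions}\label{sec:quad}

We will color a word by the approximate value modulo~$1$ of a sum with one term for each requirement. Each term has to be far from all quadratic polynomials. At the same time, it has to look quadratic whenever it is restricted to a cube of small dimension. The later terms will then be unable to cancel an earlier one, however the variables are repeated.

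Let $I$ be a finite set and $\varphi:\mathcal P(I)\to\mathbb Q$. A \emph{third difference} of $\varphi$ is a number
\[
\sum_{J\subseteq\{1,2,3\}}(-1)^{3-|J|}\,\varphi\Bigl(X\cup\bigcup_{j\in J}A_j\Bigr),
\]
where $X,A_1,A_2,A_3\subseteq I$ are pairwise disjoint and possibly empty.

\begin{definition}
The \emph{defect} $\delta(\varphi)$ is the largest absolute value of a third difference of $\varphi$. The function $\varphi$ is \emph{quadratic} if it has the form $\varphi(X)=\sum_{S\subseteq X,\,|S|\le2}c_S$.
\end{definition}

The defect is a seminorm which vanishes on constants. Restriction to a cube does not increase it: if $Y$ and $(Y_p)_{p\in I'}$ are pairwise disjoint subsets of $I$, then the function
\[
X\mapsto\varphi\Bigl(Y\cup\bigcup_{p\in X}Y_p\Bigr)\qquad(X\subseteq I')
\]
has defect at most $\delta(\varphi)$, since its third differences are third differences of $\varphi$. All distances between functions are taken in the supremum norm.

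\begin{lemma}\label{lem:near}
Every $\varphi:\mathcal P(I)\to\mathbb Q$ is within $4^{|I|}\delta(\varphi)$ of a quadratic function. In particular, a function of defect $0$ is quadratic.
\end{lemma}
\begin{proof}
By M\"obius inversion, $\varphi(X)=\sum_{S\subseteq X}c_S$, where $c_S=\sum_{X\subseteq S}(-1)^{|S\setminus X|}\varphi(X)$. If $|S|\ge3$, then $c_S$ is a signed sum of $2^{|S|-3}$ third differences, so $|c_S|\le2^{|I|}\delta(\varphi)$. Delete these terms, of which there are at most $2^{|I|}$.
\end{proof}

The next proposition shows that the factor $4^{|I|}$ cannot be replaced by a constant. In degree one it can, by a theorem of Kalton and Roberts~\cite{KR}, which is why we work in degree two. Our example is a rounded form of Fourier entropy. The use of a logarithmic factor to obtain such instability goes back to Ribe~\cite{Rib} and to Kalton and Peck~\cite{KP}. Related questions for polynomials on convex bodies were studied by Brudnyi and Kalton~\cite{BK}.

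\begin{proposition}\label{prop:gadget}
For every $m\ge1$ there is a function $\varphi_m:\mathcal P(\{0,\dots,4^m-1\})\to\mathbb Q$ with $\delta(\varphi_m)\le320/m$ whose distance from every quadratic function is at least~$1$. The map $m\mapsto\varphi_m$ is primitive recursive.
\end{proposition}
\begin{proof}
For a non-zero integer $t$, let $\lambda(t)=\lfloor\log_2|t|\rfloor$ and $F(t)=t^2\lambda(t)$. Let $F(0)=0$. Suppose $0<|t|\le R$, and put $j=\lambda(R)-\lambda(t)$. Then $|t|\le2^{1-j}R$, so
\[
|F(t)-\lambda(R)t^2|=jt^2\le j4^{1-j}R^2\le R^2.
\]
The bound $R^2$ also holds for $t=0$. Given integers $y,a_1,a_2,a_3$, apply it with $R=|y|+|a_1|+|a_2|+|a_3|$. The third differences of $t\mapsto t^2$ vanish, so
\begin{equation}\label{eq:F}
\Bigl|\sum_{J\subseteq\{1,2,3\}}(-1)^{3-|J|}F\Bigl(y+\sum_{j\in J}a_j\Bigr)\Bigr|\le8R^2\le32\,(y^2+a_1^2+a_2^2+a_3^2).
\end{equation}
This is trivially true when $R=0$ as well.

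Let $N=4^m$, and let $U$ and $V$ be the $m$-th tensor powers of
\[
\begin{pmatrix}1&1&1&1\\1&-1&1&-1\\1&1&-1&-1\\1&-1&-1&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-1&1&1&1\\1&-1&1&1\\1&1&-1&1\\1&1&1&-1\end{pmatrix}.
\]
Each of $U$ and $V$ is an $N\times N$ matrix with entries $\pm1$, orthogonal rows and orthogonal columns. The inner product of a row of $U$ with a row of $V$ is $\pm2^m$, since it is $\pm2$ when $m=1$.

For $X\subseteq\{0,\dots,N-1\}$, let $\chi_X\in\{\pm1\}^N$ take the value $-1$ exactly on $X$. Put
\[
E(X)=\sum_{u\text{ a row of }U}F(\langle u,\chi_X\rangle).
\]

We first bound the defect. If $X$ and $A$ are disjoint, then $\chi_{X\cup A}=\chi_X-2\cdot\mathbf 1_A$. Also $\sum_u\langle u,v\rangle^2=N\|v\|_2^2$ for every vector $v$. Summing \eqref{eq:F} over the rows of $U$, we see that a third difference of $E$ has absolute value at most
\[
32N\bigl(N+4|A_1|+4|A_2|+4|A_3|\bigr)\le160N^2.
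\]

Next we bound the distance from quadratic functions. Let $\mathcal U$ be the family of the $2N$ sets $X$ for which $\chi_X$ or $-\chi_X$ is a row of $U$. Define $\mathcal V$ from $V$ in the same way. Then
\[
E=F(N)=2mN^2\ \text{ on }\mathcal U,\qquad E=N\cdot F(2^m)=mN^2\ \text{ on }\mathcal V.
\]
On either family, $\chi_X(i)$ has mean $0$ by symmetry. For $i\ne j$, the product $\chi_X(i)\chi_X(j)$ has mean $0$ by orthogonality of the columns. A quadratic function is a linear combination of these functions and a constant, so it has the same mean on $\mathcal U$ as on $\mathcal V$. Its distance from $E$ is therefore at least $mN^2/2$. Take $\varphi_m=2E/(mN^2)$.
\end{proof}

\section{The Carlson--Simpson lemma computes DNC functions}\label{sec:lower}

Define, by recursion on $e$,
\[
r_e=1+\sum_{i<e}n_i,\quad \varepsilon_e=2^{-e-4}4^{-r_e},\quad m_e=\frac{320\,r_e}{\varepsilon_e},\quad N_e=4^{m_e},\quad n_e=r_eN_e.
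\]
The sequence $(n_e)$ is increasing and primitive recursive. Since $r_i>N_e$ for $i>e$, we have
\begin{equation}\label{eq:eps}
\sum_i\varepsilon_i\le\frac18\qquad\text{and}\qquad\sum_{i>e}\varepsilon_i\le\frac{4^{-N_e}}8.
\end{equation}

The following finite statement is the core of the paper. It places no restriction on how the sets $P_e$ overlap, or on the sizes of the sets $Y_p$.

\begin{theorem}\label{thm:finite}
Let $L\in\NN$, let $S\subseteq\NN$ be finite, and for each $e\in S$ let $P_e\subseteq[0,L)$ have exactly $n_e$ elements. There is a coloring $c:\mathcal P([0,L))\to5$, primitive recursive in these data, with the following property. If $e\in S$, and $Y$ and $(Y_p)_{p\in P_e}$ are pairwise disjoint subsets of $[0,L)$ with $p\in Y_p$ for all $p$, then $c$ is not constant on the sets
\[
Y(X)=Y\cup\bigcup_{p\in X}Y_p\qquad(X\subseteq P_e).
\]
\end{theorem}
\begin{proof}
Split $P_e$ into $r_e$ consecutive blocks of size $N_e$, and identify each block with $\{0,\dots,N_e-1\}$ in increasing order. For $Z\subseteq[0,L)$, let
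\[
\psi_e(Z)=\sum_{I\text{ a block of }P_e}\varphi_{m_e}(Z\cap I),\qquad
\psi(Z)=\sum_{e\in S}\psi_e(Z),
\]
and put $c(Z)=\lfloor5\psi(Z)\rfloor\bmod5$. By Proposition~\ref{prop:gadget}, $\delta(\psi_e)\le\varepsilon_e$.

Fix $e$, $Y$ and $(Y_p)$ as in the statement. The union of the $P_i$ with $i<e$ has fewer than $r_e$ elements, so it meets fewer than $r_e$ of the disjoint sets $Y_p$. Choose a block $I$ of $P_e$ such that no $Y_p$ with $p\in I$ meets this union. From now on, $X$ ranges over the subsets of $I$.

For $i<e$, the value $\psi_i(Y(X))$ does not depend on $X$. Moreover, $Y(X)\cap P_e=X$. Hence there is a constant $C$ such that
\[
\psi(Y(X))=C+\varphi_{m_e}(X)+\theta(X),\qquad\text{where }\ \theta(X)=\sum_{i\in S,\ i>e}\psi_i(Y(X)).
\]
Restriction to a cube does not increase the defect, so \eqref{eq:eps} gives
\[
\delta(\varphi_{m_e})+\delta(\theta)\le\frac18\qquad\text{and}\qquad\delta(\theta)\le\frac{4^{-N_e}}8.
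\]
By Lemma~\ref{lem:near}, $\theta$ is within $1/8$ of a quadratic function.

Suppose that $c(Y(X))=j$ for all $X\subseteq I$. Then
\[
C+\varphi_{m_e}(X)+\theta(X)=z(X)+\frac j5+\rho(X),
\]
where $z(X)$ is an integer and $0\le\rho(X)<1/5$. A third difference has four positive and four negative signs, so $\delta(\rho)\le4/5$. Thus $\delta(z)\le1/8+4/5<1$. The third differences of $z$ are integers, so they all vanish, and $z$ is quadratic by Lemma~\ref{lem:near}. It follows that $\varphi_{m_e}=z+(j/5-C)+\rho-\theta$ is within $1/5+1/8<1$ of a quadratic function. This contradicts Proposition~\ref{prop:gadget}.
\end{proof}

We now transfer this to variable words. The result is a statement in the style of the Free Set Theorem, in which a solution has to avoid containing a prescribed finite set. For an $\omega$-variable word $W$, let $H_W$ be the set of positions at which its variables first occur. This set is infinite and $W$-computable.

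\begin{proposition}\label{prop:free}
Let $D$ assign a finite set $D(e,s)$, given by its canonical index, to each $e\in\NN$ and each non-empty finite $s\subseteq\NN$. There is a $D$-computable $5$-coloring $f_D$ of the finite variable words over $\{0,1\}$ with the following property. Suppose that $W$ is an $\omega$-variable word, $s\subseteq H_W$, $e<\min s$, and $D(e,s)$ is a subset of $H_W\cap[0,\min s)$ of size $n_e$. Then $f_D$ is not constant on the words $W[u]$ with support $s$.
\end{proposition}
\begin{proof}
Given $s$, let $L=\min s$. Let $S$ be the set of $e<L$ such that $P_e=D(e,s)$ is a subset of $[0,L)$ of size $n_e$, and let $c_s$ be the coloring given by Theorem~\ref{thm:finite}. If $w$ has support $s$, its first $L$ symbols are letters. Put
\[
f_D(w)=c_s(\{q<L:w(q)=1\}).
\]

Let $W$, $s$ and $e$ be as in the statement. Let $Y=\{q<L:W(q)=1\}$, and for $p\in P_e$ let $Y_p=\{q<L:W(q)=W(p)\}$. Distinct elements of $P_e$ carry distinct variables, so these sets are pairwise disjoint.

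Given $X\subseteq P_e$, cut $W$ before position $\max s$. Keep the variables which first occur in $s\setminus\{\max s\}$, renumbering them. Substitute $1$ for the variables which first occur in $X$, and $0$ for all others. The result is a word $W[u]$ with support $s$ and color $c_s(Y(X))$. By Theorem~\ref{thm:finite}, this color depends on $X$.
\end{proof}

The remaining diagonalization follows the one used for ordered variable words in~\cite{LMP}.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(1)]
Let $d(e)$ be the finite set with canonical index $\Phi_e^{\emptyset^{(\alpha+1)}}(e)$, if this converges. Let $\mathcal B=[\NN]^{\alpha+1}$ if $\alpha$ is finite, and let $\mathcal B$ be the Schreier barrier if $\alpha=\omega$. We claim that there is a total computable $D$ such that
\begin{itemize}
\item[$(*)$] whenever $d(e)$ is defined, every infinite set contains some $s\in\mathcal B$ with $D(e,s)=d(e)$.
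\end{itemize}

If $\alpha=n$ is finite, the iterated limit lemma gives a computable $D$ with
\[
\lim_{s_0}\cdots\lim_{s_n}D(e,\{s_0,\dots,s_n\})=d(e)
\]
for every $e$ in the domain of $d$. To get $(*)$, choose $s_0,\dots,s_n$ one after another, each large enough.

If $\alpha=\omega$, take a total $\emptyset^{(\omega)}$-computable $D_1$ with $\lim_tD_1(e,t)=d(e)$ on the domain of $d$. Let $D_2(e,t)=D_1(e,t')$ for the largest $t'\le t$ whose computation halts within $t$ steps and consults only the first $t$ columns of $\emptyset^{(\omega)}$. If there is no such $t'$, let $D_2(e,t)=\emptyset$. Then $D_2$ has the same limits as $D_1$, and $D_2(\cdot,t)$ is $\emptyset^{(t)}$-computable uniformly in $t$. The limit lemma is uniform, so there is a computable $D$ with
\[
\lim_{s_1}\cdots\lim_{s_t}D(e,\{t,s_1,\dots,s_t\})=D_2(e,t).
\]
The set $\{t<s_1<\dots<s_t\}$ is exactly $\omega$-large, so $(*)$ follows as before.

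The restriction of $f_D$ to the words with support in $\mathcal B$ is a computable instance of $\CSL^\alpha_5(2)$. Let $W$ be a solution, and let $g(e)$ be the canonical index of the set of the first $n_e$ elements of $H_W$. Suppose $g(e)=\Phi_e^{\emptyset^{(\alpha+1)}}(e)$. Then $d(e)$ is a subset of $H_W$ of size $n_e$. By $(*)$, there is $s\in\mathcal B$ inside $H_W$, above both $e$ and $\max d(e)$, with $D(e,s)=d(e)$. By Proposition~\ref{prop:free}, $W$ is not a solution. Hence the $W$-computable function $g$ is DNC relative to $\emptyset^{(\alpha+1)}$.
\end{proof}

\begin{lemma}\label{lem:colors}
For all fixed $n,k,\ell$, $\RCA_0$ proves $\CSL^n_2(k)\to\CSL^n_\ell(k)$.
\end{lemma}
\begin{proof}
We use external induction on $\ell$. Given an $(\ell+1)$-coloring $f$, take a solution $W$ for the $2$-coloring which records whether $f(w)=\ell$. Either $W$ solves $f$, or $u\mapsto f(W[u])$ is an $\ell$-coloring. In the second case, if $V$ solves this coloring then $W[V]$ solves $f$.
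\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:colors} and Theorem~\ref{thm:bounds}(1), every $\omega$-model of $\RCA_0+\CSL^0_2(2)$ contains a set which is not $\emptyset'$-computable. So $\CSL^0_2(2)$ fails in the model of computable sets, which is the first assertion. It also fails in any $\omega$-model of $\WKL_0$ consisting of low sets, and such models exist by the low basis theorem~\cite{Sim}.
\end{proof}

\begin{corollary}
Every $\omega$-model of $\RCA_0+\CSL^0_2(2)$ satisfies the Rainbow Ramsey Theorem for pairs, $\RRT^2_2$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm:bounds}(1) relativizes. So for each of its sets $X$, the model contains a function which is DNC relative to $X'$. By a theorem of Miller (see~\cite{P15}), this property is equivalent to $\RRT^2_2$.
\end{proof}

\section{The lower bounds are optimal}\label{sec:upper}

The only Ramsey-theoretic ingredient of this section is the Hales--Jewett theorem~\cite{HJ}. We apply it from right to left along a finite tree, and then use a closure argument of the kind familiar from bushy tree forcing~\cite{KM}.

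Every alphabet below contains a letter $0$, and $\epsilon$ is the empty word. If a finite word $w$ has exactly $|u|$ variables, then $w(u)$ is the result of substituting $u$ into $w$ without a cut. We abbreviate $w(0\cdots0)$ to $w(0)$.

\begin{definition}
Let $f$ color all finite variable words over some alphabet. A variable word $w$ is \emph{$f$-tame} if $f(w[u])=f(w[u'])$ whenever $u$ is an initial segment of $u'$, the words $u$ and $u'$ contain the same variables, and $x_{|u'|}$ occurs in $w$.
\end{definition}

Fix $k\ge1$ and $\ell\ge2$. Let $K(0)=\ell$, and for $b\ge1$ let
\[
K(b)=K(b-1)^{(K(b-1)+1)(k+b)^b}.
\]
By the Hales--Jewett theorem, there is a computable function $h\ge1$ with the following property. If $|B|\le k+a$ and $L\ge h(a)$, then every $K(a)$-coloring of $B^L$ is constant on $\{w(\beta):\beta\in B\}$ for some $1$-variable word $w$ of length $L$.

We define \emph{large trees}, whose nodes are natural numbers, by induction. Write $\operatorname{end}(T)=\max T+h(\max T)$. A single node is a large tree. If $T_0,\dots,T_{K(a)}$ are large trees with $a<\min T_0$ and $\operatorname{end}(T_t)\le\min T_{t+1}$ for all $t<K(a)$, then attaching them to the root $a$ gives a large tree. A \emph{branch} runs from the root to a leaf.

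\begin{lemma}\label{lem:tree}
Let $T$ be a large tree with root $a$, let $|B|\le k+a$, and let $a+L\ge\operatorname{end}(T)$. Let $f$ color the finite variable words over $B$ and let $g$ color $B^L$, each with at most $K(a)$ colors. There are a branch $a=a_0<\dots<a_r$ of $T$ and an $(r+1)$-variable word $w$ over $B$ of length $L$ such that:
\begin{enumerate}
\item[(a)] $w$ is $f$-tame;
\item[(b)] $g(w(u))$ is the same for all $u\in B^{r+1}$;
\item[(c)] if the positions of $w$ are numbered starting from $a$, then $x_i$ occurs before position $a_{i+1}$ for every $i<r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $T$. For a single node, the choice of $h$ gives (b), and (a) and (c) hold trivially.

Otherwise let $m=K(a)$, let $b_t$ be the root of $T_t$ for $t\le m$, and let $b_{m+1}=a+L$. Let $B_t$ consist of $B$ and one new letter, a \emph{pointer} to $p$, for each position $p\in[a,b_t)$. Then $|B_t|\le k+b_t$. Suppose $v$ is a variable word over $B$ on the positions $[a,b_t)$, and $y$ is a variable word over $B_t$. Let $v*y$ be $v$ followed by $y$, where the variables of $y$ are renumbered to follow those of $v$, and each pointer is replaced by the symbol of $v$ to which it points. Repeated products are read from left to right.

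For $t=m,m-1,\dots,0$, we obtain a word $w_t$ over $B_t$ of length $b_{t+1}-b_t$ by applying the induction hypothesis to $T_t$ and two colorings $f_t$ and $g_t$. The color $f_t(y)$ lists $f(v*y)$ for all variable words $v$ over $B$ on $[a,b_t)$. The color $g_t(y)$ lists, for all $v\in B^{b_t-a}$, the values
\begin{gather*}
g\bigl(v*y*w_{t+1}(0)*\dots*w_m(0)\bigr),\\
f\bigl(v*y*w_{t+1}(0)*\dots*w_{j-1}(0)*w_j[\epsilon]\bigr)\qquad(t<j\le m).
\end{gather*}
Each list has at most $(m+1)(k+b_t)^{b_t}$ entries, so both colorings have at most $K(b_t)$ colors.

For $t\le m$, put $c_t=f(0^{b_0-a}*w_0(0)*\dots*w_{t-1}(0)*w_t[\epsilon])$. Choose $t<j$ with $c_t=c_j$. Let
\[
w=0^{b_0-a}*w'_0*\dots*w'_m,
\]
where $w'_t=w_t(x_00\cdots0)$, $w'_j=w_j$, and $w'_i=w_i(0)$ for all other $i$. Take the branch consisting of $a$ followed by the branch obtained in $T_j$. Since $x_0$ occurs before $b_j$, (c) holds. For (b), first use $g_j$ to change the letters substituted in $w_j$ to $0$. Then use $g_t$ to do the same in $w_t$.

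To check (a), consider a non-empty $u=\beta u_1$. Then $w[u]=v_\beta*w_j[u_1^*]$, where $v_\beta$ is the part of $w$ before $b_j$ with $\beta$ substituted for $x_0$, and $u_1^*$ is defined as follows. If $\beta$ is a letter, $u_1^*=u_1$. If $\beta=x_0$, replace $x_0$ in $u_1$ by a pointer to its first occurrence in $w$, and renumber the other variables. The $f_j$-tameness of $w_j$ now gives the required equality whenever $u$ and $u'$ are both non-empty.

It remains to treat $u=\epsilon$ and a word of letters $u'=\beta u_1$. In this case
\[
f(w[u'])=f(v_\beta*w_j[\epsilon])=c_j=c_t=f(w[\epsilon]).
\]
The first equality holds by the tameness of $w_j$, and the second by (b) for $w_t$ and $g_t$.
\end{proof}

\begin{proposition}\label{prop:tame}
Let $f$ be an $X$-computable $\ell$-coloring of the finite variable words over an alphabet of size $k$. There is a non-empty, computably bounded $\Pi^0_1(X')$ class of $f$-tame $\omega$-variable words. An index for it can be found uniformly.
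\end{proposition}
\begin{proof}
Call a sequence $0=a_0<\dots<a_r$ \emph{good} if there is an $f$-tame $r$-variable word of length $a_r$ in which each $x_i$ occurs before position $a_{i+1}$. This property is $X$-computable. Call the sequence \emph{rejected} if there is a large tree with root $a_r$ such that $a_0,\dots,a_{r-1}$ followed by a branch of the tree is never good. This property is $\Sigma^0_1(X)$.

Every large tree with root $0$ has a good branch: apply Lemma~\ref{lem:tree} with $g$ constant, substitute $0$ for the last variable, and truncate. So the sequence $(0)$ is not rejected. A sequence which is not rejected is good, as the one-node tree shows. It also has a one-term extension which is not rejected. Otherwise we could choose $K(a_r)+1$ witnessing trees, each far beyond the previous one, and attach them to $a_r$.

Hence $X'$ computes an infinite sequence $a_0<a_1<\cdots$ whose initial segments are all good. Consider the $f$-tame $\omega$-variable words in which each $x_i$ occurs before $a_{i+1}$. They form a $\Pi^0_1(X')$ class. It is computably bounded, because position $p$ carries a letter or one of $x_0,\dots,x_p$. It is non-empty by compactness.
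\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(2)]
We first treat $\alpha=n$, by induction on $n$ and relative to an arbitrary oracle $X$. Extend the instance $f$ to the words of other dimensions by giving them color $0$. If $n=0$, every $f$-tame $\omega$-variable word is a solution, and Proposition~\ref{prop:tame} applies.

Let $n\ge1$. By the low basis theorem relative to $X'$, there is an $f$-tame $\omega$-variable word $W$ with $(W\oplus X)'\le_TX''$. Color each $(n-1)$-variable word $v$ by $g(v)=f(W[vx_{n-1}])$. A set which is PA over $X^{(n+1)}$ is PA over $(W\oplus X)^{(n)}$. So it computes $W$ and, by induction, a solution $V$ to $g$. Let $u$ be an $n$-variable word, and let $u_0$ be its part before the first occurrence of $x_{n-1}$. Then $V[u]$ extends $V[u_0]x_{n-1}$, and tameness gives $f(W[V[u]])=g(V[u_0])$. Thus $W[V]$ solves $f$.

If we use leftmost paths in place of the low basis theorem, this argument produces a solution from $X^{(2n+2)}$, uniformly in $n,k,\ell$ and an index for $f$.

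Now let $\alpha=\omega$, and let $f$ be a computable instance over $A$. We build $\omega$-variable words $W_i$, each computable from a finite jump of $\emptyset$, uniformly in $i$. Start with $W_0=0x_0x_1\cdots$. Given $W_i$, let $t\ge1$ be the position at which $x_i$ first occurs. Regard $B=A\cup\{x_0,\dots,x_i\}$ as an alphabet, with variables $x_{i+1},x_{i+2},\dots$. For a $(t-1)$-variable word $v$ over $B$ and $y\in A^i$, let $v_y$ be the $t$-variable word over $A$ obtained from $x_0\cdots x_iv$ by substituting $y$ for $x_0,\dots,x_{i-1}$ and renumbering. The support of $W_i[v_y]$ is exactly $\omega$-large. Color $v$ by the tuple $(f(W_i[v_y]))_{y\in A^i}$, take a solution $V_i$ by the finite case, and put $W_{i+1}=W_i[x_0\cdots x_iV_i]$.

The words $W_i$ converge to an $\omega$-variable word $W\le_T\emptyset^{(\omega)}$. For each $i$, it has the form $W_{i+1}[x_0\cdots x_iV']$. Hence, when $W[u]$ has exactly $\omega$-large support, its color depends only on the part $y$ of $u$ before the first variable. Call this color $g(y)$. Then $g$ is a $\emptyset^{(\omega)}$-computable instance of $\CSL^0$. A set which is PA over $\emptyset^{(\omega+1)}$ computes $W$ and a solution $V$ to $g$, and $W[V]$ solves $f$.
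\end{proof}

\section{The lemma for 1-variable words is not conservative}\label{sec:fo}

Let $\CSig_j$ be the first-order statement that no $\Sigma_j$-definable partial function with bounded domain is onto the set of all numbers. Using a universal formula, it can be written as a $\Pi_{j+2}$ sentence.

It is classical that $\ISig_{n+1}$ does not prove $\CSig_{n+2}$. Indeed, take a model of Peano arithmetic with a non-standard $\Sigma_{n+2}$-definable element. Its $\Sigma_{n+2}$-definable elements form a model of $\ISig_{n+1}$, in which a partial $\Sigma_{n+2}$ function maps the standard numbers onto the universe (see~\cite{PK} and~\cite[Chapter IV]{HP}). Together with its $\Delta_1$-definable sets, this model satisfies $\RCA_0+\ISig^0_{n+1}$.

\begin{proposition}\label{prop:card}
For $n\in\{0,1\}$, $\RCA_0+\ISig_{n+1}+\CSL^n_2(2)$ proves $\CSig_{n+2}$.
\end{proposition}
\begin{proof}
Section~\ref{sec:quad} and Theorem~\ref{thm:finite} use only primitive recursive calculations with finite sums of rationals. So Proposition~\ref{prop:free} is provable in $\RCA_0$. By Lemma~\ref{lem:colors}, we may use five colors.

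Let $n=1$. Suppose that $d$ is a partial $\Sigma_3$ surjection with domain contained in $[0,a)$. Write $d(e)=x$ as $\exists y\forall z\exists v\,\eta(e,x,y,z,v)$, with $\eta$ bounded. For $s<t$, find the least pair $\langle x,y\rangle\le s$ such that $\forall z<s\,\exists v<t\,\eta$. Let $D(e,\{s,t\})$ consist of the first $n_e$ elements of the finite set coded by $x$. If there is no such pair, or that set is too small, let it be empty. On sets of other sizes, let $D$ be empty too.

Let $W$ solve the restriction of $f_D$ to $1$-variable words. The set $H_W$ has a finite subset of size $n_a$. Its code is $d(e)$ for some $e<a$. By $\ISig_2$, there is a least pair $\langle x,y\rangle$ satisfying $\forall z\exists v\,\eta$ for this $e$, and $x=d(e)$. By $\BSig_2$, which follows from $\ISig_2$, the smaller pairs all have counterexamples $z$ below a common bound.

Choose $s\in H_W$ above this bound, above $e$ and $\langle x,y\rangle$, and above the set coded by $x$. By $\BSig_1$, choose $t>s$ in $H_W$ bounding witnesses $v$ for the pair $\langle x,y\rangle$ and all $z<s$. Then $D(e,\{s,t\})$ is a subset of $H_W\cap[0,s)$ of size $n_e$. This contradicts Proposition~\ref{prop:free}.

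For $n=0$, omit $v$ and $t$. The same argument then uses only $\ISig_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
The scheme $\ISig_2$ is axiomatized by a single $\Pi_4$ sentence, so $\ISig_2\to\CSig_3$ is a $\Pi_5$ sentence. It is provable in $\RCA_0+\CSL^1_2(2)$ by Proposition~\ref{prop:card}. It fails in the model of $\RCA_0+\ISig^0_2$ described above.
\end{proof}

In the same way, the case $n=0$ shows that $\CSL^0_2(2)$ is not conservative over $\RCA_0$ for first-order sentences.

\section{Conclusions and perspectives}\label{sec:conclusion}

Allowing variables to recur infinitely often does not make the Carlson--Simpson lemma effective. In every dimension $\alpha\le\omega$, the oracles which solve all its computable instances include the PA degrees over $\emptyset^{(\alpha+1)}$, and are included in the DNC degrees relative to $\emptyset^{(\alpha+1)}$. This fixes the number of jumps, but leaves the exact class of degrees undetermined.

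\begin{question}
Which degrees compute a solution to every computable instance of $\CSL^0$? Does $\CSL^0_2(2)$ imply the Ordered Variable Word theorem for two letters and two colors over $\RCA_0$?
\end{question}

Five colors were needed to make the third differences of $z$ smaller than $1$ in Theorem~\ref{thm:finite}. The passage to two colors in Lemma~\ref{lem:colors} uses several applications of the principle.

\begin{question}
Does Theorem~\ref{thm:bounds}(1) hold with two colors?
\end{question}

On the Schreier barrier, omitting a single color has as much coding power as homogeneity~\cite{CGLP}. Our argument uses homogeneity, and does not settle the corresponding problem for words.

\begin{question}
Is there a computable coloring $f$ of the binary words with values in $\NN$ such that, for every computable $\omega$-variable word $W$, the map $u\mapsto f(W[u])$ on binary words is onto $\NN$?
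\end{question}

\end{document}
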